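\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defeq}{\triangleq}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\Unit}{\kw{Unit}}
\newcommand{\letin}[3]{\kw{let}\ #1=#2\ \kw{in}\ #3}
\newcommand{\ifte}[3]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{else}\ #3}
\newcommand{\cas}[3]{\kw{CAS}\ #1\ #2\ #3}
\newcommand{\tick}{\kw{tick}}
\newcommand{\wait}[1]{\mathsf{wait}_{#1}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\conf}[1]{\langle #1\rangle}
\newcommand{\rb}[1]{\llbracket #1\rrbracket}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\fv}{\mathrm{fv}}
\newcommand{\F}{\mathcal{F}}
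\newcommand{\G}{\mathcal{G}}
\newcommand{\LI}{\mathcal{L}_{\mathsf{I}}}
\newcommand{\Lvis}{\mathcal{L}_{\mathsf{vis}}}
\newcommand{\CTr}{\mathbf{CTr}}
\newcommand{\trle}{\preceq_{\mathsf{tr}}}
\newcommand{\ciule}{\preceq_{\mathsf{ciu}}}

\title{Concurrent Visibility with One Counter:\\ short proofs of soundness and completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qu\'emerais, Jaber, Sakayori and Sangiorgi defined an operational game semantics for a concurrent call-by-value language with first-order store. They showed that inclusion of complete traces is sound for the CIU preorder, and complete when the functions at the boundary return first-order values. We give short, self-contained proofs of both results.

For soundness, one integer weight shows that a program and its context cannot exchange infinitely many moves without reducing. For completeness, the context that tests for a trace shares a single counter among its threads, and the trace is recovered by sorting the steps of the program along the increments of that counter. We never need to describe the set of traces of a context, or to preserve visibility while permuting moves.
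\end{abstract}

\section{Introduction}

A trace semantics is useful to the extent that it agrees with what contexts can observe. Soundness is usually proved by cutting an execution of a program in a context into a trace and its dual. Completeness is usually proved by turning a trace into a context that tests for it. Concurrency complicates both arguments: many calls and returns may be ready at once, and a context cannot dictate the order in which they happen.

\begin{example}\label{ex:intro}
Let $f,g:\Unit\to\Unit$. The program $(f\,()\parallel g\,());()$ has a trace with five moves: it calls $f$, it calls $g$, then $f$ returns, $g$ returns, and the program returns. Let $\tick_i$ atomically raise a shared counter from $i-1$ to $i$, and diverge if the counter holds any other value. Start the counter at $0$ and take
\[
f\defeq\lambda x.\,\tick_1;\tick_3\qquad
g\defeq\lambda x.\,\tick_2;\tick_4\qquad
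E\defeq\bullet\,;\tick_5 .
\]
Our program can terminate in this context, whereas $f\,();g\,()$ cannot. A terminating execution need not follow the given trace, because $g$ may be called first and still tick second. In that case, however, the program could have postponed its call to $g$ until the second tick.
\end{example}

Qu\'emerais, Jaber, Sakayori and Sangiorgi~\cite{QJSS} give an \emph{operational game semantics} (OGS) for a higher-order language with parallel composition in which functions cannot be stored. The restriction on the store is expressed by a \emph{visibility} condition, which records the functions that each thread of the context has in scope. Their main result has two halves. Inclusion of complete traces implies the CIU (closed instances of uses) preorder, and the converse holds if the functions at the boundary return first-order values.

We prove both halves for the same language and boundary types (Theorems~\ref{thm:sound} and~\ref{thm:complete}; Remark~\ref{rem:root} settles a discrepancy in the definitions of~\cite{QJSS}). Three changes make the proofs short.
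\begin{enumerate}
\item We separate visibility from the program at the outset (Lemma~\ref{lem:play}). After that, all executions take place in the plain interactive transition system. The context needs no visibility component of its own, and permuted traces need not be visible.
\item We bound the number of moves exchanged between two reductions by an explicit integer (Lemma~\ref{lem:readback}). This replaces the analysis of accessible names and the lexicographic measure of~\cite{QJSS}.
\item We test for a trace with one counter, as in Example~\ref{ex:intro}, and slide each move of the program to its tick (Lemma~\ref{lem:def}). The result is exactly the trace we started from. This replaces a lock for each received move, a dependency order between moves, a nondeterministic choice between calls, and the exact characterization of the traces of the context.
\end{enumerate}
Sections~\ref{sec:lang} and~\ref{sec:ogs} recall the definitions of~\cite{QJSS}. No result of that paper is used.

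\section{Target Language and Operational Semantics}\label{sec:lang}

The language is simply typed. Below, $b$ ranges over the constants $()$, $\kw{true}$, $\kw{false}$ and the integers, and $\ell$ over locations.
\begin{align*}
\iota&::=\Unit\mid\kw{Bool}\mid\kw{Int}\qquad
\rho::=\kw{ref}\,\iota\mid\kw{ref}\,\rho\qquad
\sigma,\tau::=\iota\mid\rho\mid\sigma\times\tau\mid\sigma\to\tau\\
V,W&::=x\mid\ell\mid b\mid\conf{V,W}\mid\lambda x.M\\
M,N&::=V\mid V\,M\mid (M\parallel N)\mid\pi_iV\mid\ifte VMN\mid\kw{rec}\,f(x).M\\
&\qquad\mid\kw{ref}\,V\mid{!V}\mid V:=W\mid\cas V{W_1}{W_2}\\
D&::=\bullet\mid V\,D\mid (D\parallel M)\mid (M\parallel D)
\end{align*}
The typing rules are the usual ones, with $M\parallel N$ of product type. A store $S$ maps finitely many locations to values. Reduction $(M;S)\mapsto(N;S')$ contracts a redex inside an evaluation context $D$. The redexes that ignore the store are
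\begin{gather*}
(\lambda x.M)\,V\mapsto M\{x:=V\}\qquad
V\parallel W\mapsto\conf{V,W}\qquad
\pi_i\conf{V_1,V_2}\mapsto V_i\\
\ifte{\kw{true}}MN\mapsto M\qquad\ifte{\kw{false}}MN\mapsto N
\end{gather*}
and the unfolding of $\kw{rec}$.\footnote{This rule is left implicit in~\cite{QJSS}, and its exact form is immaterial. We give $\kw{rec}\,f(x).M$ the type of $f$ and reduce it to $\lambda x.M\{f:=\lambda y.(\lambda g.g\,y)(\kw{rec}\,f(x).M)\}$.}
The redexes $\kw{ref}\,V$, $!\ell$ and $\ell:=V$ allocate, read and write. In one step, $\cas\ell VW$ writes $W$ to $\ell$ and returns $\kw{true}$ if $\ell$ holds $V$, and otherwise just returns $\kw{false}$.

We write $\letin xMN$ for $(\lambda x.N)\,M$, and $M;N$ if $x$ is unused. A conditional whose guard is not a value abbreviates the evident $\kw{let}$. We write $\Omega$ for a closed term that loops.

Every term that we execute has only free variables of function type, and every value that we store is a constant or a location. In this setting reduction preserves types, creates no free variables, and commutes with substitution of values for variables and with renaming of locations.

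For the rest of the paper, fix $\Gamma=x_1:\sigma_1,\dots,x_k:\sigma_k$ and $\tau$, both \emph{ref-free}: no reference type occurs in them. A \emph{program} is a term $\Gamma\vdash M:\tau$ without locations.

\begin{definition}
A \emph{tester} $(D,\delta,S)$ consists of a closed evaluation context $D$ from $\tau$ to $\Unit$, closed values $\delta(x_j):\sigma_j$, and a store $S$, all well typed under one typing of the locations in $\dom(S)$. A program $M$ \emph{passes} the tester if $(D[M\{\delta\}];S)\mapsto^*(();S')$ for some $S'$. We write $M_1\ciule M_2$ if $M_2$ passes every tester that $M_1$ passes.
\end{definition}

Both theorems are stated for $\ciule$, here as in~\cite{QJSS}. Its agreement with the contextual preorder is a separate, standard matter~\cite{MT91,HMST} and plays no part in the proofs.

\section{Operational Game Semantics}\label{sec:ogs}

\subsection{LTSs}

\paragraph*{Moves and traces}
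The program (Proponent, P) and its environment (Opponent, O) exchange functions by name. \emph{Function names} $f,g$ are variables of function type. \emph{Continuation names} $p,q$ identify calls, and carry the type of the expected result. We reserve a continuation name $q_0$ of type $\Unit$. \emph{Abstract values} are given by $A::=b\mid f\mid\conf{A,A}$, with no name repeated. A value $V$ of ref-free type whose free variables are function names splits as $V=A\{\gamma\}$, where $\gamma$ maps the fresh names $\fv(A)$ to the functional components of $V$.

The \emph{moves} are P-questions $\bar f(A,p)$, P-answers $\bar p(A)$, O-questions $f(A,p)$ and O-answers $p(A)$. The leading name is the \emph{subject}, and the names in parentheses are \emph{introduced} by the move. Adding or removing the bar gives the \emph{dual} move. An \emph{initial move} $?(A^1,\dots,A^k,p_0)$, with $A^j:\sigma_j$ and $p_0:\tau$, counts as an O-question without a subject.

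A \emph{trace} is a sequence $t=m_0m_1\cdots m_n$, in which $m_0$ alone is initial, such that:
\begin{itemize}
\item no name is introduced twice, and $q_0$ is never introduced;
\item each subject was introduced earlier by the other player;
\item a question on $f:\sigma\to\sigma'$ has $A:\sigma$ and $p:\sigma'$, and an answer at $p:\sigma'$ has $A:\sigma'$.
\end{itemize}
These are the conditions enforced by the typing LTS of~\cite{QJSS}. All the types in a trace are ref-free.

\paragraph*{The interactive LTS $\LI$}
\emph{Partially suspended terms} and their evaluation contexts are
\[
T::=M\mid\wait p\mid V\,T\mid (T\parallel T)\qquad\qquad
K::=\bullet\mid V\,K\mid (K\parallel T)\mid (T\parallel K),
\]
where the \emph{placeholder} $\wait p$ stands for the result of the pending call $p$. An occurrence of a subterm is \emph{active} if it fills the hole of some $K$. Placeholders are always active, and the \emph{head} $V$ of an application $V\,T$ never is. Replacing an active subterm does not affect which positions outside it are active.

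A configuration $\conf{P;S;\gamma}$ consists of a finite set $P$ of \emph{threads} $[q]T$ with distinct names, a store, and a map from function names to values. We write $P(q)$ for the term of thread $q$. Figure~\ref{fig:lts} gives the transitions. Questions carry a \emph{label} $q$, meant to name the calling thread. The system $\LI$ determines the label of a P-question and accepts any label on an O-question.

A \emph{run of $M$ with trace $t$} is a sequence of transitions from $\conf{[p_0]M\{x_j:=A^j\}_j;\emptyset;\emptyset}$, with $A^j$ and $p_0$ taken from $m_0$, whose moves are $m_1,\dots,m_n$ once labels are erased.

\begin{figure}[t]
\small
\[
\begin{array}{lrcll}
&\conf{P\mid[q]K[R];S;\gamma}&\longrightarrow&\conf{P\mid[q]K[N];S';\gamma}&R\text{ a redex, }(R;S)\mapsto(N;S')\\
\mathsf{PQ}&\conf{P\mid[q]K[f\,V];S;\gamma}&\xrightarrow{\bar f(A,p)_q}&\conf{P\mid[q]K[\wait p];S;\gamma\cdot\gamma'}&V=A\{\gamma'\}\\
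\mathsf{PA}&\conf{P\mid[p]V;S;\gamma}&\xrightarrow{\bar p(A)}&\conf{P;S;\gamma\cdot\gamma'}&V=A\{\gamma'\}\\
\mathsf{OQ}&\conf{P;S;\gamma}&\xrightarrow{f(A,p)_q}&\conf{P\mid[p]\,\gamma(f)\,A;S;\gamma}\\
\mathsf{OA}&\conf{P\mid[q]K[\wait p];S;\gamma}&\xrightarrow{p(A)}&\conf{P\mid[q]K[A];S;\gamma}
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
\text{Move}&\text{Premise}&\text{Tree}&\text{Visible names}\\\hline
\bar f(A,p)_q&&\text{add $p$ under $q$}&\G(p):=\F(f)\cup\fv(A)\\
\bar p(A)&\text{$p$ is a leaf, with parent $q$}&\text{remove $p$}&\G(q):=\G(q)\cup\fv(A)\\
f(A,p)_q&q\in\dom(\G),\ f\in\G(q)&\text{add $p$ under $q$}&\F(g):=\G(q)\text{ for }g\in\fv(A)\\
p(A)&\text{$p$ is a leaf}&\text{remove $p$}&\F(g):=\G(p)\text{ for }g\in\fv(A);\text{ drop }\G(p)
\end{array}
\]
\caption{The interactive LTS $\LI$ (top) and the visibility LTS $\Lvis$ (bottom).}
\label{fig:lts}
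\end{figure}

\paragraph*{The visibility LTS $\Lvis$}
A state of $\Lvis$ consists of a tree of pending calls and two maps. The set $\F(f)$ holds the functions of P that are visible to the function $f$ of O. The set $\G(q)$ holds those visible to the thread $q$ of O. After $m_0$, the tree has root $q_0$ with the single child $p_0$, we have $\G=[q_0\mapsto\emptyset]$, and $\F(f)=\emptyset$ for each $f$ in $m_0$. We regard $m_0$ as labelled $q_0$. The transitions are in Figure~\ref{fig:lts}.

\subsection{Complete-trace preorder}

\begin{definition}
A trace $t$ is a \emph{complete trace} of $M$, written $t\in\CTr(M)$, if $M$ has a run with trace $t$ whose labelled moves are accepted by $\Lvis$ and leave only the root in the tree. We write $M_1\trle M_2$ if $\CTr(M_1)\subseteq\CTr(M_2)$.
\end{definition}

\begin{remark}\label{rem:root}
The root $q_0$ appears in the worked example of transitions in~\cite{QJSS}, but not in their initial rule \textsc{PI}, which starts the tree at $p_0$ (a complete trace must then empty the tree). We follow the example. The rootless reading keeps just those of our complete traces that end with the answer at $p_0$. So the readings agree when $\tau$ contains no arrow, and our completeness theorem implies the rootless one in all cases. For higher-order $\tau$ the root is necessary: without it $\lambda x.()$ and $\lambda x.\Omega$ have the same complete traces, and soundness fails.
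\end{remark}

Acceptance by $\Lvis$ seems to depend on the program, which chooses the labels of P-questions. In fact it does not.

\begin{definition}
A trace is a \emph{play} if each question is answered exactly once, and the O-questions after $m_0$ can be labelled so that each of them, say $f(A,p)_q$, satisfies:
\begin{itemize}
\item[(B)] either $q=q_0$, or an earlier P-question introduces $q$ and the answer at $p$ precedes the answer at $q$;
\item[(V)] $f\in\G(q)$ at the time of the question.
\end{itemize}
Here $\F$ and $\G$ are computed by the last column of the table in Figure~\ref{fig:lts}. In the second row, $q$ is the label of the O-question being answered.
\end{definition}

\begin{lemma}\label{lem:play}
We have $t\in\CTr(M)$ if and only if $t$ is a play and $M$ has a run with trace $t$.
\end{lemma}
\begin{proof}
Fix a run with trace $t$. Its O-questions may be relabelled freely, so it suffices to compare the two sets of conditions for a given labelling. The nodes of the tree other than $q_0$ are the continuation names of the pending questions. Hence the condition on the final tree says that every question is answered, and no run answers a question twice.

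If O introduced $p$, the children of $p$ are the names whose placeholders occur in thread $p$. This thread is a value when it answers, so the premise for P-answers always holds. If P introduced $p$, then $p\in\dom(\G)$ from its introduction until its answer, and its children are the names of the pending O-questions labelled $p$. So the premise for O-answers and the premise $q\in\dom(\G)$ together amount to (B). The one remaining premise is (V).
\end{proof}

\section{Soundness of OGS}\label{sec:sound}

This section proves the first half of the result.

\begin{theorem}[Soundness]\label{thm:sound}
For all programs $M_1,M_2$, if $M_1\trle M_2$ then $M_1\ciule M_2$.
\end{theorem}

\paragraph*{Joint runs}
An initial move $m_0={?(A^1,\dots,A^k,p_0)}$ \emph{fits} a tester $(D,\delta,S)$ if $\delta(x_j)=A^j\{\gamma_0\}$ for all $j$, for some $\gamma_0$ defined on the function names of $m_0$. Some initial move always fits, because $\Gamma$ is ref-free. Given one, a \emph{joint run} of $M$ and the tester starts from the pair
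\[
\conf{[p_0]M\{x_j:=A^j\}_j;\emptyset;\emptyset}\qquad\qquad\conf{[q_0]D[\wait{p_0}];S;\gamma_0}.
\]
Each step is either an internal transition of one side, or a \emph{synchronization}, in which one side sends a move by $\mathsf{PQ}$ or $\mathsf{PA}$ and the other receives its dual, with the same label if it is a question. The two stores must stay disjoint, and $m_0$ followed by the moves of the program must form a trace. We always classify moves as P-moves or O-moves from the side of the program. A joint run is \emph{successful} if thread $q_0$ ends as $()$.

Suppose that $M$ has a run with trace $t=m_0m_1\cdots m_n$, and that the tester, started as above, can perform the duals of $m_1,\dots,m_n$. Neither $M$ nor $t$ contains a location, so we can rename the locations of the program apart from those of the tester. The two sequences then interleave into a joint run. We call this \emph{zipping}.

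The following invariants hold at the start of a joint run and are preserved by each kind of step.
\begin{itemize}
\item[(I1)] Each side is well typed and mentions only its own locations. Its free variables are function names defined by the map $\gamma$ of the other side. The names free in $\gamma(f)$ were introduced strictly before $f$.
\item[(I2)] For each thread $p\neq q_0$, the placeholder $\wait p$ occurs exactly once, in an older thread of the other side. There are no other placeholders.
\end{itemize}
Indeed, $\gamma(f)$ is cut out of a thread at the moment when $f$ is introduced. A question creates a thread together with its placeholder, an answer removes both, and a redex contains no placeholder. (We count $q_0$ as the oldest thread.)

\paragraph*{Observational adequacy}
Let $X$ be a pair reached by a joint run, and write $P$, $S$, $\gamma$ for the unions of the components of its two sides. The \emph{readback} $\rb T$ is obtained from $T$ by replacing each free name $f$ with $\rb{\gamma(f)}$ and each $\wait p$ with $\rb{P(p)}$. The recursion terminates by (I1) and (I2), and each $\rb f$ is a closed abstraction. Put $\rb X\defeq(\rb{P(q_0)};S)$. The initial pair reads back as $(D[M\{\delta\}];S)$.

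Let $|f|\defeq i+1$ if $m_i$ introduces $f$, and $|\lambda x.N|\defeq0$. Then $|\gamma(f)|<|f|$ by (I1). The \emph{weight} of $X$ is the natural number
\[
w(X)\defeq(\text{number of threads})+2\sum_{V\,T}|V|,
\]
where the sum ranges over the active applications in all threads.

\begin{lemma}\label{lem:readback}
Let $X$ be reached by a joint run.
\begin{enumerate}
\item If $X$ synchronizes to $X'$, then $\rb{X'}=\rb X$ and $w(X')<w(X)$.
\item If $X$ makes an internal step to $X'$, then $\rb X\mapsto\rb{X'}$.
\item Suppose that $X$ cannot synchronize. Then every reduction of $\rb X$ arises as in (2), and $\rb{P(q_0)}=()$ implies $P(q_0)=()$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $V=A\{\gamma'\}$ be the value sent, so that $\rb A=\rb V$ in $X'$. A question replaces $f\,V$ by $\wait p$, whose readback is $\rb{\gamma(f)\,A}=\rb{f\,V}$. It adds one thread and trades the head $f$ for $\gamma(f)$, so the weight drops by at least one. An answer replaces $\wait p$, whose readback was $\rb V$, by $A$. It removes one thread and leaves the sum unchanged, since it creates no active application and alters no head.

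(2) Let $R$ be the contracted redex. By (I2), $\rb{P(q_0)}=D'[\rb R]$ for an evaluation context $D'$ that the step does not change. Now $\rb R$ is $R$ with values substituted for its function names, and reduction commutes with this substitution.

(3) No thread contains an active call $f\,V$ with $f$ a name, and no thread other than $q_0$ is a value. Otherwise one side could send a move, and the other could receive it by (I1) or (I2). It follows that $\rb T$ is a value only if $T$ is. Indeed, readback keeps the outermost constructor of a non-value, except at a placeholder, where it passes to a younger thread that is again not a value. This gives the claim about $q_0$.

Now take an active redex of $\rb{P(q_0)}$. Follow the path to it in thread $q_0$, entering thread $p$ at each $\wait p$. This presents the redex as $\rb T$, where $T$ is active in some thread and has the same outermost constructor. By the previous paragraph, the operands that must be values are already values in $T$. Readback changes the outermost constructor of a value only by turning a name into an abstraction. Only the $\beta$-rule asks for an abstraction, and $T$ is not a call $f\,V$. So $T$ is itself a redex, and by (I1) any location it accesses is in the store of its own side. Contracting $T$, with the same new location in the case of an allocation, gives the required step.
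\end{proof}

\begin{lemma}[Adequacy]\label{lem:adequacy}
Fix a tester and an initial move that fits it. A program passes the tester if and only if the two have a successful joint run.
\end{lemma}
\begin{proof}
A successful joint run reads back as a reduction to $()$, by Lemma~\ref{lem:readback}(1,2). Conversely, suppose that $\rb X$ reduces to $()$ in $r$ steps. We extend the joint run from $X$ to a successful one by induction on $r$. Synchronize for as long as possible. By (1), this stops and does not change the readback. By (3), we have then succeeded if $r=0$, and otherwise we can match the first reduction by an internal step.
\end{proof}

\paragraph*{Proof of Soundness}
It remains to see that testers obey visibility. This is where it matters that functions cannot be stored.

\begin{lemma}\label{lem:visible}
The trace of a successful joint run is a play.
\end{lemma}
\begin{proof}
Only thread $q_0$ is left at the end, since by (I2) the oldest other thread would have its placeholder in $q_0$. Each question creates a thread that only its answer removes, so each question is answered exactly once.

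Label each O-question with the thread of the tester that sends it. Any such thread other than $q_0$ is created by a P-question, and cannot answer while it contains a placeholder. This gives (B). Condition (V) follows from this invariant on the configuration of the tester:
\[
\fv(P(q))\subseteq\G(q)\qquad\text{and}\qquad\fv(\gamma(f))\subseteq\F(f).
\]
Initially everything is closed. An internal step adds no free name to a thread, because the store holds none. A P-question $\bar f(A,p)$ starts the thread $\gamma(f)\,A$, whose names lie in $\F(f)\cup\fv(A)=\G(p)$. A P-answer $\bar p(A)$ adds $\fv(A)$ both to the thread $q$ containing $\wait p$ and to $\G(q)$. An O-move sent by thread $q$ binds each new function name $g$ to a subterm of that thread, and sets $\F(g)=\G(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Let $M_1$ pass a tester. By Lemma~\ref{lem:adequacy} they have a successful joint run. Its trace $t$ belongs to $\CTr(M_1)$ by Lemmas~\ref{lem:visible} and~\ref{lem:play}, and hence to $\CTr(M_2)$. Zip a run of $M_2$ with trace $t$ with the same transitions of the tester. This joint run is successful, so $M_2$ passes by Lemma~\ref{lem:adequacy}.
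\end{proof}

\section{Completeness}\label{sec:complete}

We now work in the \emph{fo-returning fragment}: for each type $\sigma\to\sigma'$ occurring in $\Gamma$ or $\tau$, the type $\sigma'$ contains no arrow. The type $\tau$ itself may be a function type. We use only the following consequence.
\begin{itemize}
\item[$(*)$] No P-answer introduces a name, except possibly the answer at $p_0$.
\end{itemize}
For each play $t$ we shall build a tester that is passed by exactly the programs having a run with trace $t$. As Example~\ref{ex:intro} suggests, we need to know that a program can send later and receive earlier. We need this only for $\LI$.

\begin{lemma}\label{lem:swap}
Let $\alpha,\beta$ be consecutive transitions in a run of a program. Suppose that $\alpha$ is a P-move or $\beta$ is an O-move, and that $\alpha$ does not introduce the subject of $\beta$. Then exchanging $\alpha$ and $\beta$ gives a run with the same final configuration.
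\end{lemma}
\begin{proof}
Each transition removes at most one active subterm or whole thread, and inserts at most one. A P-move inserts nothing or a placeholder, and an O-move removes nothing or a placeholder. So if what $\alpha$ inserts overlaps what $\beta$ removes, the overlap is some $\wait p$. But only the question introducing $p$ inserts $\wait p$, and only the answer at $p$ removes it, and this case is excluded. Hence $\alpha$ and $\beta$ act at disjoint positions.

At least one of them is a move, and so does not touch the store. The map $\gamma$ only grows, and $\beta$ reads it at most at its subject, which was introduced before $\alpha$. So the transitions commute, and the moves still form a trace.
\end{proof}

\paragraph*{The tester of a play}
Fix a play $t=m_0\cdots m_n$ and a labelling that satisfies (B) and (V). For $i>0$, let $A_i$ be the abstract value in $m_i$. If $m_i$ is a question, let $p_i$ be its continuation name and $i^*$ the index of its answer.

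By $(*)$, the set $\G(q)$ is never updated when $q\neq q_0$. The set $\G(q_0)$ is empty until $m_{0^*}$ and equals $\fv(A_{0^*})$ afterwards. By (V), all O-questions labelled $q_0$ other than $m_0$ therefore come after $m_{0^*}$. From now on $\G(q)$ denotes the last value of this set, which is the one that every O-move reads.

The counter is an integer location $\ell$. Put
\[
c_i\defeq\cas\ell{(i-1)}i\qquad\qquad\tick_i\defeq\ifte{c_i}{()}\Omega .
\]
A step in which $c_i$ returns $\kw{true}$ is called \emph{tick $i$}. The \emph{match} $\letin AxN$ takes $x$ apart by projections, diverges unless its constants are those of $A$, and binds the names of $A$, as variables, in $N$. To compare $y$ with a constant $b$, it runs $\letin r{\kw{ref}\,y}{\cas rbb}$.

We define a value $V_f$ for each function name $f$ introduced by O, a body $B_i$ for each P-question $m_i$, and a call $C_i$ for each O-question $m_i$ with $i>0$. Write $\widehat A$ for $A$ with each $f$ replaced by $V_f$. Write $\Par(q)$ for the parallel composition of the $C_i$ such that $m_i$ has label $q$, or $()$ if there are none. With $m_{i_1},\dots,m_{i_r}$ the questions on $f$, and $g$ the subject of $m_i$, put
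\begin{align*}
V_f&\defeq\lambda x.\ \kw{if}\ c_{i_1}\ \kw{then}\ (\letin{A_{i_1}}x{B_{i_1}})\ \kw{else}\ \cdots\\
&\hspace{3.1em}\ifte{c_{i_r}}{(\letin{A_{i_r}}x{B_{i_r}})}\Omega\\
B_i&\defeq\Par(p_i);\ \tick_{i^*};\ \widehat{A_{i^*}}\\
C_i&\defeq\tick_i;\ \letin x{g\,\widehat{A_i}}{(\tick_{i^*};\ \letin{A_{i^*}}x{()})}\\
E_t&\defeq\letin x\bullet{(\tick_{0^*};\ \letin{A_{0^*}}x{(\Par(q_0);\ \tick_{n+1})})}.
\end{align*}
The recursion runs backwards along $t$. The value $V_f$ refers to moves after the introduction of $f$, the body $B_i$ refers to moves after $m_i$ by (B), and the call $C_i$ refers to the names introduced by $m_i$. Finally, put $\delta_t(x_j)\defeq\widehat{A^j}$ and $S_t\defeq[\ell\mapsto0]$.

\begin{lemma}\label{lem:scope}
The triple $(E_t,\delta_t,S_t)$ is a tester, and $m_0$ fits it.
\end{lemma}
\begin{proof}
Along the recursion we check that
\[
\fv(V_f)\subseteq\F(f),\qquad\fv(B_i)\subseteq\G(p_i),\qquad\fv(C_i)\subseteq\G(q)\ \text{ if $m_i$ has label $q$}.
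\]
For $V_f$, each question $m_i$ on $f$ has $\G(p_i)=\F(f)\cup\fv(A_i)$, and the match binds $\fv(A_i)$. For $B_i$, each $f$ in $A_{i^*}$ has $\F(f)=\G(p_i)$. For $C_i$, we have $g\in\G(q)$ by (V), and each $f$ in $A_i$ has $\F(f)=\G(q)$. Now $\F$ is empty on the names of $m_0$, and $E_t$ binds $\G(q_0)$, so $\delta_t$ and $E_t$ are closed. Since $t$ is well typed, $V_f$ has the type of $f$, $B_i$ has the type of $p_i$, and $C_i$ has type $\Unit$. The move $m_0$ fits with $\gamma_0(f)=V_f$.
\end{proof}

\begin{lemma}[Definability]\label{lem:def}
A program $M$ passes $(E_t,\delta_t,S_t)$ if and only if $M$ has a run with trace $t$.
\end{lemma}
\begin{proof}
\emph{If.} By zipping and Lemma~\ref{lem:adequacy}, it suffices to let the tester perform the duals of $m_1,\dots,m_n$ and reach $[q_0]()$. We proceed in stages. Stage $i$ performs the dual of $m_i$, raises the counter from $i-1$ to $i$, and binds any function name $f$ that it sends to $V_f$.
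\begin{itemize}
\item $m_i$ is a P-question on $f$. The new thread $p_i$ runs $V_f\,A_i$. The guard $c_i$ is the one that succeeds, the match succeeds, and the thread becomes $B_i$.
\item $m_i$ is an O-question labelled $q$. An earlier stage made $\Par(q)$ active in thread $q$, and its component $C_i$ is still untouched. It ticks, sends the question and waits at $p_i$.
\item $m_i$ is a P-answer, with $i=j^*$. The code waiting at $p_j$ receives $A_i$, ticks and matches. It becomes $()$ if $j>0$, and $\Par(q_0);\tick_{n+1}$ if $j=0$.
\item $m_i$ is an O-answer, with $i=j^*$. By (B), all components of $\Par(p_j)$ have become $()$. So thread $p_j$ goes on to tick and to answer with $\widehat{A_i}$.
\end{itemize}
After stage $n$, all components of $\Par(q_0)$ are $()$ and the counter holds $n$. So thread $q_0$ reduces to $()$.

\medskip
\emph{Only if.} By Lemma~\ref{lem:adequacy}, there is a successful joint run with initial move $m_0$. We argue in three steps.

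\emph{Step 1: the moves correspond to the ticks $1,\dots,n$.}
Every thread of the tester ends as a value, and all but $q_0$ answer. So $\Omega$ never becomes active in the tester, and any code that it starts runs to its end. The code pairs moves with ticks as follows.
\begin{itemize}
\item A move sent by the tester comes \emph{after} its tick. It is the question of an instance of $C_i$, after tick $i$, or the answer of an instance of $B_i$, after tick $i^*$.
\item A move received by the tester comes \emph{before} its tick. A question starts an instance of some $V_f$, in which one guard succeeds. An answer resumes an instance of $C_i$, or $E_t$ for $i=0$, which goes on to tick $i^*$.
\end{itemize}
Each tick other than $n+1$ is paired in this way with exactly one move. Only ticks change the counter, tick $i$ takes it from $i-1$ to $i$, and tick $n+1$ occurs. Hence the ticks $1,\dots,n$ occur once each, in this order. Let $m'_i$ be the move of the program paired with tick $i$.

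\emph{Step 2: after renaming, $m'_i=m_i$.}
By the list above, $m'_i$ is of the same kind as $m_i$. It carries $A_i$ up to the choice of names: by construction if the tester sends it, and because the match succeeds if the tester receives it. No name is introduced twice, so we can rename the joint run, fixing $m_0$, to make each $m'_i$ introduce the same names as $m_i$ in the same positions.

Every match now substitutes each name for itself. Thus the instances in Step~1 are the displayed terms themselves, and the tester binds each $f$ to $V_f$. The subjects then agree too. The call $C_i$ asks on the subject of $m_i$ and receives its answer at $p_i$, and $E_t$ receives its answer at $p_0$. For a P-question $m_i$, the guard $c_i$ is tried only on a call to the subject of $m_i$, and $B_i$ runs in thread $p_i$ and so answers at $p_i$.

\emph{Step 3: sorting.}
Number the steps of the joint run, and give each transition of the program a \emph{date}. The date of an internal transition is its own number, and the date of $m_i$ is the number of tick $i$. The dates are distinct. By Step~1, an O-move is dated earlier than it occurs, and a P-move later.

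Suppose that $\alpha$ occurs before $\beta$ but has the later date. Then $\alpha$ is a P-move or $\beta$ is an O-move. Moreover $\alpha$ does not introduce the subject of $\beta$. If it did, we would have $\alpha=m_i$ and $\beta=m_j$ with $i<j$, since $t$ is a trace, and the dates would be in order.

Now bubble-sort the transitions of the program by date. This exchanges only adjacent pairs of the kind just described, so by Lemma~\ref{lem:swap} the outcome is a run of $M$. Its moves are in the order of their ticks, so its trace is $t$.
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
For all programs $M_1,M_2$ of the fo-returning fragment, if $M_1\ciule M_2$ then $M_1\trle M_2$.
\end{theorem}
\begin{proof}
Let $t\in\CTr(M_1)$. By Lemma~\ref{lem:play}, $t$ is a play, and by Lemma~\ref{lem:def}, $M_1$ passes its tester. Hence $M_2$ passes it too, and so has a run with trace $t$. Lemma~\ref{lem:play} gives $t\in\CTr(M_2)$.
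\end{proof}

\section{Conclusions, Related and Future Work}

We have derived soundness of concurrent visibility from a readback and an integer weight, and completeness from a counter and a sorting argument.

The closest work is~\cite{QJSS}, to which the model and both theorems are due. Its main text sketches the proofs, and our comparisons also refer to the longer appendix in its arXiv source. We keep several of its ideas. The readback is its merging of configurations, and we also synchronize as far as possible before matching a reduction. The invariant in Lemma~\ref{lem:visible} is one half of its validation condition. The remarks on labels behind Lemma~\ref{lem:play} occur within its proof of closure under permutations. Our tester, like theirs, nests calls according to labels and rejects by divergence after a failed $\kw{CAS}$. The main difference is in what is proved about the tester. They show that its complete traces are exactly the visible permutations of the dual trace allowed by a commutation preorder, and then transfer this preorder to the program by duality. We determine only which programs pass it.

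Proving soundness by composing two configurations goes back, in OGS, to Laird~\cite{Laird07}. Jaber and Murawski~\cite{JM21} treat visibility in this way for sequential languages. Borthelle, Hirschowitz, Jaber and Zakowski~\cite{BHJZ} give a general treatment of endless synchronization in the sequential case. The age of names is the standard tool against it. Our weight combines age with the number of threads, and relies on the head of an application always being a value.

A reference that counts moves is familiar from sequential definability proofs, for instance in~\cite{JM21}. Jeffrey and Rathke~\cite{JR05} build concurrent testers that follow a trace through shared state, and obtain definability up to a reordering. The commutations in Lemma~\ref{lem:swap} are those of the saturation condition of Ghica and Murawski~\cite{GM08}, extended to internal steps in the manner of Lipton's movers~\cite{Lipton}. Sliding a move to its tick is modelled on linearization points~\cite{HW90}. See~\cite{FORY,MT17} for the connection between linearizability and contextual approximation.

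Since only $(*)$ was used, Theorem~\ref{thm:complete} remains true when the functions supplied by the environment return higher-order values, provided those supplied by the program do not. If the program's functions return functions, then $\G(q)$ can grow while calls from thread $q$ are pending, and the proof of Lemma~\ref{lem:scope} breaks down. Whether completeness holds in that case is left open in~\cite{QJSS}, and we do not settle it.

\end{document}
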